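\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\rm(\roman{enumi})}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\rch}{\operatorname{ch}^{\circ}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Y}{\mathcal Y}
\newcommand{\T}{\mathcal T}
\newcommand{\Cl}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
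\newcommand{\RP}{\mathcal{RP}_p}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\fu}{\mathfrak u}
\newcommand{\bk}{\mathbf k}

\begin{document}

\title[Branching multiplicities for projective representations]{Branching multiplicities for projective representations of symmetric groups and for the supergroup $Q(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kleshchev and Shchigolev showed that each normal node of a restricted $p$-strict partition $\la$, whose removal leaves a restricted partition, gives a composition factor of the restriction of the irreducible spin module $D(\la)$. We prove the converse and find the multiplicity. More generally, we remove or add any number of nodes with pairwise non-adjacent contents. The branching multiplicities are then given by a hook formula, and we determine the dimensions of the spaces of homomorphisms from Specht supermodules. We also compute the spin decomposition numbers for partitions that differ by such nodes. All of this follows from a formula for part of the character of an arbitrary irreducible highest weight supermodule over $Q(n)$.
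\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Set up}
Let $\mathbb F$ be an algebraically closed field of characteristic $p>2$. Projective representations of the symmetric group $S_n$ are governed by the twisted group superalgebra $\T_n$, or equivalently by the Sergeev superalgebra $\Y_n=\T_n\otimes\Cl_n$, where $\Cl_n$ is a Clifford superalgebra. The irreducible $\Y_n$-supermodules $D(\la)$ are labelled by the set $\RP(n)$ of restricted $p$-strict partitions of $n$, and $D(\la)$ is the head of the Specht supermodule $S(\la)$, see \cite{BK02,KS}. For $\la\in\Z^N$, let $h(\la)$ be the number of entries of $\la$ prime to $p$. Put $\ka(\la)=1$ if $h(\la)$ is even and $\ka(\la)=2$ otherwise. Then $\dim\End D(\la)=\ka(\la)$.

For $\la\in\RP(n)$ and $\mu\in\RP(n-1)$, Kleshchev and Shchigolev \cite[Theorem A]{KS} proved that $\Hom(S(\mu),\res D(\la))\ne0$ exactly when $\mu$ is obtained from $\la$ by removing a normal node. In that case $D(\mu)$ is a composition factor of $\res D(\la)$. Their theorem does not give the multiplicity or the dimension of the $\Hom$-space, and it does not decide whether other removable nodes yield composition factors. The multiplicity is known for the good node \cite{BK01}. For other normal nodes, recent applications such as \cite{Mo,KMT} use only the fact that it is positive.

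The goal of this paper is to answer these questions, for many nodes at once.

\subsection*{Signatures and hooks}
Let $I=\{0,1,\dots,(p-1)/2\}$. The \emph{content} $\cont s$ of $s\in\Z$ is the unique $i\in I$ with $s(s-1)\equiv i(i+1)\pmod p$. The node $(a,s)$ in row $a$ and column $s$ has content $\cont s$.

The \emph{$i$-signature} of a weight $\la\in\Z^N$ is a word in $+$ and $-$, to which the rows $a=1,\dots,N$ contribute in turn.
\begin{itemize}
\item If $i\neq0$, row $a$ contributes $+$ if $\cont(\la_a+1)=i$, and $-$ if $\cont\la_a=i$.
\item If $i=0$, row $a$ contributes $++$, $+-$ or $--$ if $\la_a\equiv-1$, $0$ or $1\pmod p$, respectively.
\end{itemize}
The signs of a row stand for the nodes of content $i$ at the end of that row, read from right to left, with $+$ for nodes outside $\la$ and $-$ for nodes inside.

In any word, cancel neighbouring pairs $-+$ as long as possible, and join each cancelled pair by an \emph{arc}. The remaining signs are called \emph{free}. The free minuses of the $i$-signature are the \emph{$i$-normal} nodes, and the free pluses are the \emph{$i$-conormal} nodes. A partition is viewed as a weight with $\la_N=0$, except that the node $(N,0)$ does not count as a normal node of the partition. This agrees with the usual definitions \cite[\S\S5.4, 8.1]{KS}.

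Let $w$ be a word. The \emph{hook length} of an arc of $w$ is the number of arcs it encloses, including itself. The hook length of a free $+$ is the number of pluses weakly to its left, and that of a free $-$ is the number of minuses weakly to its right. Put
\[
g(w)=\frac{(\text{number of arcs and free signs})!}{\text{product of all hook lengths}}.
\]

A subset $J\subseteq I$ is \emph{separated} if it contains no two consecutive integers. Two partitions form a \emph{separated pair} if the contents of the nodes in their symmetric difference form a separated set.

\subsection*{Modular branching rules}
Our first main result is as follows.

\begin{thmA}
Let $\la\in\RP(n)$ and $\mu\in\RP(n-r)$ be a separated pair. Let $r_0$ be the number of nodes of content $0$ in $\la\setminus\mu$, and put $c=r!\,2^{\,r-r_0/2}$.
\begin{enumerate}
\item If $\mu$ is obtained from $\la$ by removing $r$ nodes that are normal for $\la$, then
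\begin{align*}
[\res^{\Y_n}_{\Y_{n-r}}D(\la):D(\mu)]&=c\,\sqrt{\ka(\la)/\ka(\mu)}\;\prod_{i\in I}g(w_i),\\
\dim\Hom_{\Y_{n-r}}(S(\mu),\res^{\Y_n}_{\Y_{n-r}}D(\la))&=c\,\sqrt{\ka(\la)\ka(\mu)}.
\end{align*}
Here $w_i$ lists the $i$-normal nodes of $\la$ in the order of the signature, with $+$ for those removed and $-$ for the others. Otherwise both numbers are $0$.
\item If $\la$ is obtained from $\mu$ by adding $r$ nodes that are conormal for $\mu$, then
\begin{align*}
[\ind^{\Y_n}_{\Y_{n-r}}D(\mu):D(\la)]&=c\,\sqrt{\ka(\mu)/\ka(\la)}\;\prod_{i\in I}g(w_i),\\
\dim\Hom_{\Y_n}(S(\la),\ind^{\Y_n}_{\Y_{n-r}}D(\mu))&=c\,\sqrt{\ka(\la)\ka(\mu)}.
\end{align*}
Here $w_i$ lists the $i$-conormal nodes of $\mu$ in the order of the signature, with $-$ for those added and $+$ for the others. Otherwise both numbers are $0$.
\end{enumerate}
\end{thmA}

Suppose that $r=1$ and $\mu=\la\setminus\{A\}$, where $A$ has content $i$. The pair is automatically separated, so \emph{$D(\mu)$ occurs in $\res D(\la)$ if and only if $A$ is normal}. If $A$ is the $k$th $i$-normal node counted from the bottom, the multiplicity is $k$ when $i=0$ and $\ka(\la)=1$, and $2k$ otherwise. For example, if $p=3$ then $\res D(4,3,1)$ contains $D(3,3,1)$ three times and $D(4,2,1)$ twice.

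We do not treat pairs that are not separated. For $\mu=\varnothing$ both numbers in (i) equal $\dim D(\la)$, so that case contains the open problem of finding the dimensions. The translation of Theorem A to $\T_n$ is in \S\ref{SFinal}.

\subsection*{Decomposition numbers}
Fix a separated set $J$. The weights in $\Z^N$ that differ from a given one only by nodes with contents in $J$ form a finite set $C$, called a \emph{$J$-class}. Take variables $x_a,y_a$ for $1\le a\le N$, and let $\la\in C$. Let $m_\la$ be the monomial with a factor $x_a$ for each $+$ and a factor $y_a$ for each $-$ in row $a$ of the $j$-signatures of $\la$, for $j\in J$. Let $b_\la$ be obtained from $m_\la$ by replacing, for each arc from a row $a$ to a row $b$, the factor $y_ax_b$ with
\[
[a,b]:=y_ax_b-x_ay_b.
\]
The sets $\{m_\la\}_{\la\in C}$ and $\{b_\la\}_{\la\in C}$ are bases of the same real vector space $K_C$. We write $\langle f:b_\mu\rangle$ for the coefficient of $b_\mu$ in $f\in K_C$.

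For a strict partition $\xi$ of $n$, let $\bar D_0(\xi)$ be a reduction modulo $p$ of the irreducible $\Y_n$-supermodule of characteristic zero labelled by $\xi$.

\begin{thmB}
Let $\xi$ be a strict partition of $n$ with $l$ non-zero parts, and let $\mu\in\RP(n)$. Suppose that the nodes in their symmetric difference have contents in a separated set $J$. Then $\xi$ and $\mu$ lie in one $J$-class $C\subset\Z^{l+1}$, and
\[
[\bar D_0(\xi):D(\mu)]=\frac{2^{\lceil l/2\rceil-h(\xi)/2}}{\sqrt{\ka(\mu)}}\,\langle\Theta_\xi:b_\mu\rangle,
\qquad
\Theta_\xi:=\sum_{w\in S_{l+1},\ w\xi\in C}\sgn(w)\,m_{w\xi}.
\]
\end{thmB}

Remark~\ref{RStraighten} evaluates these coefficients without subtraction.

\subsection*{Tensor products over $Q(n)$}
Let $U(n)$ be the hyperalgebra of $Q(n)$, with natural supermodule $V$. Let $M(\la)$ and $L(\la)$ be the Verma and irreducible supermodules of highest weight $\la\in\Z^n$. Tensoring with $V^*$ and with $V$ splits into functors $E_i$ and $F_i$, which remove and add a node of content $i$. Let $\ga(\la)\in\bigoplus_{i\in I}\Z\alpha_i$ be the total content of $\la$. Precise definitions are in Section~\ref{SPrel}. For $\theta=\sum_{j\in J}r_j\alpha_j$ with $r_j\ge0$, let $E^\theta$ be the composite that applies each $E_j$ exactly $r_j$ times, in increasing order of $j$. Define $F^\theta$ in the same way. Put
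\[
c_\theta=\prod_{j\in J}r_j!\,c_j^{\,r_j},\qquad\text{where } c_0=\sqrt2\text{ and }c_j=2\text{ for }j\ne0.
\]

\begin{thmC}
Let $J$ be separated, and let $\la,\mu\in\Z^n$ lie in the same $J$-class.
\begin{enumerate}
\item $[M(\la):L(\mu)]=\sqrt{\ka(\la)/\ka(\mu)}\,\langle m_\la:b_\mu\rangle$.
\item Let $\ga(\mu)=\ga(\la)-\theta$. If $\mu$ is obtained from $\la$ by removing normal nodes, then, with $w_j$ as in Theorem~{\rm A(i)},
\begin{align*}
[E^\theta L(\la):L(\mu)]&=c_\theta\sqrt{\ka(\la)/\ka(\mu)}\,\prod_{j\in J}g(w_j),\\
\dim\Hom_{U(n)}(M(\mu),E^\theta L(\la))&=c_\theta\sqrt{\ka(\la)\ka(\mu)}.
\end{align*}
Otherwise both numbers are $0$.
\item Let $\ga(\mu)=\ga(\la)+\theta$. Then {\rm(ii)} holds with $F^\theta$ in place of $E^\theta$, with conormal nodes added instead of normal nodes removed, and with $w_j$ defined as in Theorem~{\rm A(ii)}.
\end{enumerate}
\end{thmC}

\subsection*{Related work}
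For linear representations of $S_n$, the one-node multiplicities and decomposition numbers are due to Kleshchev \cite{K97}; see also \cite{BK00}. Tan and Teo \cite{TT} and Chuang and Tan \cite{CT} treat many nodes with non-adjacent residues. Theorems A and B are projective counterparts of those results. The new feature is content $0$, for which one row carries two signs and the type of a supermodule can change.

Cutting a category into pieces indexed by classes follows Losev \cite{L}, and the order $\preceq$ below is modelled on the one in \cite{BLW}. The $b_\la$ are the dual canonical basis of Frenkel and Khovanov \cite{FK} at $q=1$. Hook formulas of the same kind as $g$ occur for Dyck tilings \cite{KW,Kim}. Categorical actions of type $Q$ are developed in \cite{BS}, but we do not need them. We use \cite[Theorem C(i)]{KS} as an input. Its proof rests on lowering operators, and we do not reprove it.

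\section{Preliminaries}\label{SPrel}

\subsection{General notation}
Homomorphisms and isomorphisms of supermodules need not be even. We write $X(n)=\Z^n$, with standard basis $\eps_1,\dots,\eps_n$ and dominance order $\le$, and we put $|\la|=\sum_a\la_a$.

Let $Q=\bigoplus_{i\in I}\Z\alpha_i$ and $Q_+=\bigoplus_{i\in I}\Z_{\ge0}\alpha_i$. Define $\ga:\Z\to Q$ by $\ga(0)=0$ and $\ga(s)-\ga(s-1)=\alpha_{\cont s}$. For $\la\in X(n)$ put
\[
\ga_q(\la)=\ga(\la_1)+\dots+\ga(\la_q),\qquad\ga(\la)=\ga_n(\la).
\]
We write $\mu\preceq\la$ if $\ga(\mu)=\ga(\la)$ and $\ga_q(\la)-\ga_q(\mu)\in Q_+$ for all $q$. Taking heights shows that $\mu\preceq\la$ implies $\mu\le\la$.

\subsection{Highest weight theory}
Our reference is \cite[\S1.3]{KS}. Let $\cO(n)$ be the category of weight supermodules over $U(n)$ whose weight spaces are finite dimensional and whose weights are dominated by finitely many elements of $X(n)$. The supermodule $M(\la)$ is induced from the irreducible supermodule $\fu(\la)$ over the Cartan part $U^0(n)$. We have $\dim\fu(\la)=2^{h(\la)/2}\sqrt{\ka(\la)}$ and $\dim\End L(\la)=\ka(\la)$. The contravariant duality $\tau$ fixes every $L(\la)$. If $W$ is a finite dimensional weight supermodule, then $M(\la)\otimes W$ has a finite Verma filtration.

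Objects of $\cO(n)$ may have infinite length. As usual, for every $\nu$ each object has a finite filtration whose factors are irreducible or have no weight $\ge\nu$, and composition multiplicities can be read from characters. Put
\[
\Delta_n=\prod_{a<b}\frac{1+t_b/t_a}{1-t_b/t_a},\qquad \rch X=\frac{\ch X}{\Delta_n},\qquad m_\la=2^{h(\la)/2}\,t^\la .
\]
(In \S\ref{SClasses} we identify this $m_\la$ with the monomial of the Introduction.) Then $\rch M(\la)=\sqrt{\ka(\la)}\,m_\la$. We define $\chi_\la$ by
\[
\rch L(\la)=\sqrt{\ka(\la)}\,\chi_\la .
\]

Let $0<q<n$. Write $\la=(\la',\la'')$ with $\la'\in X(q)$, and let $M'(\la)$ and $L'(\la)$ be the Verma and irreducible supermodules over $U'=U(q)\otimes U(n-q)$. By \cite[Lemma 12.2.13]{K}, $\fu(\la')\boxtimes\fu(\la'')$ is a direct sum of $z_\la=\sqrt{\ka(\la')\ka(\la'')/\ka(\la)}$ copies of $\fu(\la)$. It generates $L(\la')\boxtimes L(\la'')$ and contains all of its primitive vectors. Hence
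\begin{equation}\label{EBox}
M(\la')\boxtimes M(\la'')\cong M'(\la)^{\oplus z_\la},\qquad L(\la')\boxtimes L(\la'')\cong L'(\la)^{\oplus z_\la}.
\end{equation}
Let $N(\la)$ be the $U(n)$-supermodule parabolically induced from $L'(\la)$. It is a quotient of $M(\la)$, with head $L(\la)$.

\begin{lemma}\label{LLevi}
\begin{enumerate}
\item We have $\rch N(\la)=\sqrt{\ka(\la)}\,\chi_{\la'}\chi_{\la''}$, and $\chi_{\la'}\chi_{\la''}$ is the sum of the terms of $\chi_\la$ of degree $|\la'|$ in $t_1,\dots,t_q$.
\item $\Hom_{U(n)}(M(\mu)\otimes V^{\otimes r},N(\la)^\tau)\cong\Hom_{U'}(M'(\mu)\otimes V^{\otimes r},L'(\la))$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first claim follows from \eqref{EBox} and the PBW theorem. The part of $N(\la)$ of top degree in $t_1,\dots,t_q$ is the irreducible $U'$-supermodule $L'(\la)$, so the same holds for its quotient $L(\la)$. The part of $\Delta_n$ of top degree is $\Delta_q\Delta_{n-q}$. This gives the second claim.

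(ii) The supermodule $N(\la)^\tau$ is coinduced from the $U'$-supermodule $L'(\la)$ along the opposite parabolic. So the left side equals $\Hom_{U'}(Y,L'(\la))$, where $Y$ is the space of coinvariants of $M(\mu)\otimes V^{\otimes r}$ under the opposite unipotent radical. By the tensor identity, $M(\mu)\otimes V^{\otimes r}$ is parabolically induced from $M'(\mu)\otimes V^{\otimes r}$. Hence $Y\cong M'(\mu)\otimes V^{\otimes r}$ over $U'$.
\end{proof}

\subsection{Linkage and translation functors}
We use the following two published results.

\begin{theorem}[{\cite[\S8, Theorem 8.10]{BK03}}]\label{TLink}
If $[M(\la):L(\mu)]\ne0$, then $\ga(\mu)=\ga(\la)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem C(i) and \S7.4]{KS}}]\label{TKS}
Let $\la,\mu\in X(n)$. Then $\Hom(M(\mu),L(\la)\otimes V^*)\ne0$ if and only if $\mu=\la-\eps_a$ for a row $a$ that contains a normal node of the weight $\la$.
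\end{theorem}

Theorem~\ref{TLink} comes from central characters. It yields the block decomposition $\cO(n)=\bigoplus_{\beta\in Q}\cO(n)_\beta$, where the composition factors $L(\mu)$ of objects of $\cO(n)_\beta$ have $\ga(\mu)=\beta$. For $X\in\cO(n)_\beta$, let $E_iX$ be the component of $X\otimes V^*$ in $\cO(n)_{\beta-\alpha_i}$, and let $F_iX$ be the component of $X\otimes V$ in $\cO(n)_{\beta+\alpha_i}$. These functors are exact and biadjoint, and they preserve the property of having a finite Verma filtration. Define
\[
e_im_\la=\sum_{\cont\la_a=i}(1+\delta_{\la_a\equiv1})\,m_{\la-\eps_a},\qquad
f_im_\la=\sum_{\cont(\la_a+1)=i}(1+\delta_{\la_a\equiv-1})\,m_{\la+\eps_a},
\]
where congruences are modulo $p$. Since $\ch V=2\sum_at_a$ and $\ch V^*=2\sum_at_a^{-1}$, the normalization of $m_\la$ gives
\begin{equation}\label{EEF}
\rch E_iX=c_i\,e_i\rch X,\qquad\rch F_iX=c_i\,f_i\rch X.
\end{equation}

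Applying Theorem~\ref{TLink} in smaller ranks refines it.

\begin{lemma}\label{LLink}
If $[M(\la):L(\mu)]\ne0$, then $\mu\preceq\la$. Consequently $\chi_\la-m_\la$ involves only $m_\mu$ with $\mu\prec\la$.
\end{lemma}

\begin{proof}
Fix $0<q<n$. For $X\in\cO(n)$, let $X_{\mu''}$ be the sum of the weight spaces whose last $n-q$ coordinates are $\mu''$. This is an exact functor to $\cO(q)$, and $L(\mu)_{\mu''}$ has highest weight $\mu'$. So $L(\mu')$ is a composition factor of $M(\la)_{\mu''}$. The coefficient of a given monomial in $t_{q+1},\dots,t_n$ in $\Delta_n/\Delta_q$ is a polynomial in $t_1^{-1},\dots,t_q^{-1}$. Thus $\ch M(\la)_{\mu''}$ is a finite linear combination of characters $\ch M(\la'-\sigma)$ with $\sigma\in\Z_{\ge0}^q$. By Theorem~\ref{TLink} for $U(q)$, there is such a $\sigma$ with $\ga_q(\mu)=\ga(\la'-\sigma)\in\ga_q(\la)-Q_+$.
\end{proof}

\begin{lemma}\label{LExt}
Suppose that $Z\in\cO(n)$ has no composition factor $L(\eta)$ with $\eta\succeq\nu$. Then $\Hom(M(\nu),Z)=0$ and $\Ext^1_{\cO(n)}(M(\nu),Z)=0$.
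\end{lemma}

\begin{proof}
The first claim is clear. For the second, we may assume that $Z$ is irreducible or has no weight $\ge\nu$. Let $X$ be an extension of $M(\nu)$ by $Z$. If $Z$ has no weight $\ge\nu$, then $X^\nu$ is a primitive copy of $\fu(\nu)$, and the extension splits. Otherwise $Z=L(\eta)$ with $\eta>\nu$. Then $\eta$ is the highest weight of $X$ and $X^\eta\cong\fu(\eta)$, so there is a map $\varphi:X\to M(\eta)^\tau$ that is injective on $Z$. By Lemma~\ref{LLink}, $L(\nu)$ is not a composition factor of $M(\eta)^\tau$. So the induced map $M(\nu)\to M(\eta)^\tau/\varphi(Z)$ is zero, and $\varphi$ splits the extension.
\end{proof}

\section{Combinatorics of signature sequences}\label{SComb}

\subsection{Classes}\label{SClasses}
Fix a separated set $J$, and join $s-1$ to $s$ whenever $\cont s\in J$. The contents of $s$ and $s+1$ differ by $1$, unless $p\mid s$, in which case both are $0$. So a connected component of $\Z$, which we call a \emph{string}, is one of the following:
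\begin{itemize}
\item a single integer;
\item $\{s-1,s\}$ with $\cont s\in J\setminus\{0\}$;
\item $\{s-1,s,s+1\}$ with $p\mid s$, when $0\in J$.
\end{itemize}
A $J$-class is a product of strings $C=C_1\times\dots\times C_n$. Row $a$ carries $d_a=|C_a|-1$ signs. They all belong to the $j$-signature for a single $j\in J$, the \emph{colour} of the row. Exactly $\la_a-\min C_a$ of them are minuses.

We identify $m_\la=2^{h(\la)/2}t^\la$, for $\la\in C$, with the monomial $m_\la$ of the Introduction. Then $K_C$ is the space of polynomials that are homogeneous of degree $d_a$ in $x_a,y_a$ for each $a$. For $j\in J$ we get
\[
e_j=\sum_{a\text{ of colour }j}x_a\frac{\partial}{\partial y_a},\qquad f_j=\sum_{a\text{ of colour }j}y_a\frac{\partial}{\partial x_a}.
\]
These operators generate commuting actions of $\mathfrak{sl}_2$, and they kill the bracket $[a,b]$ of any two rows of the same colour.

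Let $s_{j,a}(\la)$ be the number of minuses of colour $j$ in the rows $\ge a$. For $\nu,\la\in C$, we have $\nu\preceq\la$ if and only if $s_{j,a}(\nu)\ge s_{j,a}(\la)$ for all $j$ and $a$, with equality for $a=1$.

\subsection{The polynomials $b_\la$}
Let $k_j(\la)$ be the number of $j$-normal nodes of $\la$, and put $\bk(\la)=(k_j(\la))_{j\in J}$. Such tuples are compared componentwise, and we write $e^{(\bk)}=\prod_je_j^{k_j}/k_j!$ and $f^{(\bk)}=\prod_jf_j^{k_j}/k_j!$. Let $\la^0\in C$ be obtained from $\la$ by removing all $j$-normal nodes for all $j\in J$. It has the same arcs as $\la$.

\begin{lemma}\label{LB}
Let $\la,\nu\in C$.
\begin{enumerate}
\item $b_\la-m_\la$ involves only $m_\eta$ with $\eta\prec\la$.
\item If $\nu\preceq\la$, then $\bk(\nu)\ge\bk(\la)$.
\item $e^{(\bk(\la))}b_\la=b_{\la^0}$, and $\la$ is determined by $\la^0$ and $\bk(\la)$.
\item The kernel of $e_j^{s+1}$ on $K_C$ is spanned by the $b_\eta$ with $k_j(\eta)\le s$.
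\end{enumerate}
\end{lemma}

\begin{proof}
(i) The other terms of $b_\la$ are obtained by moving minuses to later rows of the same colour.

(ii) The number $k_j(\la)$ is the largest excess of minuses over pluses in a final segment of the $j$-signature. If it is positive, it is attained by a segment that starts at the first minus of a row. For a row $a$ of colour $j$, the segment that starts just after the pluses of that row has excess
\[
s_{j,a}(\la)+s_{j,a+1}(\la)-\sum_{b>a\text{ of colour }j}d_b .
\]
So $k_j(\la)$ is the maximum of $0$ and these numbers, each of which increases weakly on passing from $\la$ to $\nu$.

(iii) The derivation $e_j$ acts only on the factors $y_a$ of $b_\la$ that come from $j$-normal nodes. To recover $\la$ from $\la^0$, change the last $k_j(\la)$ free pluses of each colour $j$ into minuses.

(iv) Clearly $e_j^{s+1}b_\eta=0$ if $k_j(\eta)\le s$. Conversely, let $0\ne f\in K_C$, and let $u$ be the largest value of $k_j(\eta)$ with $\langle f:b_\eta\rangle\ne0$. As in (iii), $e_j^u/u!$ maps the $b_\eta$ with $k_j(\eta)=u$ to distinct basis vectors. Hence $e_j^uf\neq0$.
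\end{proof}

\subsection{The hook formula}

\begin{proposition}\label{PHook}
Let $\la,\mu\in C$ and $\ga(\la)-\ga(\mu)=\sum_jr_j\alpha_j$, where $\mathbf r=(r_j)\ge0$. If $\mu$ is obtained from $\la$ by removing normal nodes, then $\langle e^{(\mathbf r)}b_\la:b_\mu\rangle=\prod_{j\in J}g(w_j)$. Otherwise this coefficient is $0$.
\end{proposition}

\begin{proof}
For a word $w$ of length $m$, define $\beta_w\in\Z[X_1,Y_1,\dots,X_m,Y_m]$ by the rule that defines $b_\la$, using a separate pair of variables for each sign. Put $Z_s=X_s+Y_s$. We claim that
\begin{equation}\label{EHook}
Z_1\cdots Z_m=\sum_wg(w)\beta_w.
\end{equation}
For $m\geq1$ we have the telescoping identity
\[
1=\frac{X_1}{Z_1}+\sum_{s=1}^{m-1}\frac{Y_sX_{s+1}-X_sY_{s+1}}{Z_sZ_{s+1}}+\frac{Y_m}{Z_m}.
\]
Multiply it by $Z_1\cdots Z_m$ and use induction on $m$. We obtain an expansion as in \eqref{EHook}, in which the coefficient of $\beta_w$ is the number of ways to erase $w$ by steps of three kinds: erase an initial $+$, erase a neighbouring pair $-+$, or erase a final $-$.

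Such an erasure is an ordering of the arcs and free signs of $w$ subject to three conditions. An arc comes after the arcs it encloses, a free $+$ comes after everything to its left, and a free $-$ comes after everything to its right. These conditions define a forest, and the sizes of its subtrees are our hook lengths. The hook formula for forests \cite[\S5.1.4, Exercise 20]{Kn} now gives \eqref{EHook}.

Next, $\sum_{\mathbf r}e^{(\mathbf r)}b_\la$ is obtained from $b_\la$ by replacing the factor $y_a$ of each normal node with $x_a+y_a$. For each colour, apply \eqref{EHook} with $(X_s,Y_s)=(x_a,y_a)$, where $a$ is the row of the $s$th normal node. If $w$ assigns $-+$ to two normal nodes in the same row, then $\beta_w$ becomes $0$. The remaining words, one for each colour, correspond bijectively to the weights $\mu$ obtained by removing normal nodes. The arcs of $\mu$ are those of $\la$ together with those of the words $w_j$. So the corresponding term is $\prod_jg(w_j)\,b_\mu$.
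\end{proof}

Lemma~\ref{LB} and Proposition~\ref{PHook} use only that each row has one colour and carries at most two signs, with pluses before minuses. In particular, they remain valid if the last row carries a single sign of colour $0$.

\section{Characters of irreducible $U(n)$-supermodules}

\subsection{Truncation to a class}
The $J$-class of $\la$ is determined by the images of $\ga_1(\la),\dots,\ga_n(\la)$ in $Q/\sum_{j\in J}\Z\alpha_j$. Write $C'\le C$ if each of these images for $C$ exceeds the one for $C'$ by a non-negative combination of the $\alpha_i$ with $i\notin J$. This is a partial order on $J$-classes. If $\nu\preceq\la$, then the class of $\nu$ is at most the class of $\la$.

Let $\cO_{\le C}$ consist of the $X\in\cO(n)$ whose composition factors all have highest weights in classes $\le C$. By Lemma~\ref{LLink}, it is equivalent to require that $\rch X$ is supported on such classes. So $\cO_{\le C}$ contains $M(\la)$ for $\la\in C$, and by \eqref{EEF} it is stable under $E_j$ and $F_j$ for $j\in J$.

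Let $\pi_C$ delete all terms $m_\nu$ with $\nu\notin C$. It commutes with $e_j$ and $f_j$ for $j\in J$. The elements $\chi^C_\la:=\pi_C\chi_\la$, for $\la\in C$, form a basis of $K_C$, while $\pi_C\chi_\nu=0$ if $\nu$ lies in a class below $C$. Hence
\begin{equation}\label{ETrunc}
\pi_C\rch X=\sum_{\nu\in C}\sqrt{\ka(\nu)}\,[X:L(\nu)]\,\chi^C_\nu\qquad(X\in\cO_{\le C}).
\end{equation}
Together with \eqref{EEF}, this gives:
\begin{itemize}
\item[(P)] for $j\in J$, the matrices of $e_j$ and $f_j$ in the basis $\{\chi^C_\la\}$ are non-negative.
\end{itemize}

\subsection{The character formula}

\begin{theorem}\label{TChar}
For every $J$-class $C$ and every $\la\in C$ we have $\chi^C_\la=b_\la$.
\end{theorem}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. For fixed $C$, we use induction on the sum of the entries of $\bk:=\bk(\la)$.

\emph{Case 1: $\bk=0$.} Let $j\in J$. A non-zero object of $\cO(n)$ receives a non-zero map from some Verma supermodule, so Theorem~\ref{TKS} gives $E_jL(\la)=0$. Hence $f:=\chi^C_\la-b_\la$ is killed by $e_j$.

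Row $n$ of $\la$ has no minus, since a minus there would be normal. Let $\la'=(\la_1,\dots,\la_{n-1})$. By Lemma~\ref{LLevi}(i) and the induction on $n$, the part of $\chi^C_\la$ not involving $y_n$ is $b_{\la'}x_n^{d_n}$. The same is true of $b_\la$, by its definition. So $f=0$ if $d_n=0$. If $d_n>0$ and $f\neq0$, write $f=y_n^sf_s+y_n^{s+1}f_{s+1}+\cdots$, where $s\ge1$, $f_s\ne0$, and the $f_u$ do not involve $y_n$. For the colour $j$ of row $n$, the coefficient of $y_n^{s-1}$ in $e_jf$ is $sx_nf_s\ne0$. This is a contradiction.

\emph{Case 2: $\bk\ne0$.} By Lemmas~\ref{LLink} and~\ref{LB}(i), we can write
\begin{equation}\label{EU}
b_\la=\sum_{\nu\preceq\la}u_\nu\chi^C_\nu,\qquad u_\la=1.
\end{equation}

We first show that all $u_\nu\ge0$. Put $f=f^{(\bk)}b_{\la^0}$. By Case 1 and (P), $f$ is a non-negative combination of the $\chi^C_\nu$. The vector $b_{\la^0}$ is a highest weight vector for each copy of $\mathfrak{sl}_2$, of weight at least $k_j$. So $e_j^{k_j+1}f=0$ for all $j$, and $e^{(\bk)}f=u\,b_{\la^0}$ for some $u>0$. By Lemma~\ref{LB}(iii),(iv), $f-u\,b_\la$ is a combination of $b_\eta$ with $\bk(\eta)\le\bk$ and $\bk(\eta)\ne\bk$. For these $\eta$ we have $b_\eta=\chi^C_\eta$ by induction, and $\eta\not\preceq\la$ by Lemma~\ref{LB}(ii). Thus for $\nu\preceq\la$ the coefficient of $\chi^C_\nu$ in $f$ is $u\,u_\nu$, and so $u_\nu\ge0$.

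Now suppose that $u_\nu>0$. We have $e_j^{k_j+1}b_\la=0$ and $e^{(\bk)}b_\la=b_{\la^0}=\chi^C_{\la^0}$. By (P), no cancellation occurs when these operators are applied to \eqref{EU}. Therefore
\[
e_j^{k_j+1}\chi^C_\nu=0\quad(j\in J),\qquad e^{(\bk)}\chi^C_\nu\in\mathbb R\,b_{\la^0}.
\]
The vector $\chi^C_\nu$ equals $b_\nu$ plus a combination of $b_\eta$ with $\eta\prec\nu\preceq\la$. By Lemma~\ref{LB}(ii),(iv), every $b_\eta$ that occurs, including $b_\nu$, has $\bk(\eta)=\bk$. By Lemma~\ref{LB}(iii), $e^{(\bk)}$ maps these to distinct basis vectors, so $b_{\nu^0}$ occurs in $e^{(\bk)}\chi^C_\nu$. Hence $\nu^0=\la^0$, and so $\nu=\la$. Thus \eqref{EU} reads $b_\la=\chi^C_\la$.
\end{proof}

\section{Main results on $U(n)$}

\subsection{Composition factors}\label{SCompFac}
Theorem C(i) follows from Theorem~\ref{TChar} and \eqref{ETrunc} for $X=M(\la)$. Next, \eqref{EEF} and Theorem~\ref{TChar} give
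\[
\pi_C\rch E^\theta L(\la)=\sqrt{\ka(\la)}\,c_\theta\,e^{(\mathbf r)}b_\la .
\]
So \eqref{ETrunc} and Proposition~\ref{PHook} prove the statements on multiplicities in Theorem C(ii).

The left adjoint of $E^\theta$ sends $M(\nu)$ to a supermodule with a Verma filtration whose weights lie in the $J$-class of $\nu$. Therefore
\begin{equation}\label{EVanish}
\Hom(M(\nu),E^\theta L(\la))\ne0\ \Longrightarrow\ \nu\in C\text{ and }[E^\theta L(\la):L(\nu)]\ne0.
\end{equation}
This gives the vanishing of $\Hom$-spaces in Theorem C(ii). It remains to find their dimension when $\mu$ is obtained from $\la$ by removing normal nodes.

\subsection{Primitive vectors: one content}
In this subsection $J=\{i\}$. Let $\la,\mu\in C$ with $\mu_a\le\la_a$ for all $a$, and let $r=|\la|-|\mu|$. Put
\[
\mathcal H:=\Hom(M(\mu)\otimes V^{\otimes r},L(\la))\cong\Hom(M(\mu),E_i^rL(\la)),
\qquad
H(\la,\mu):=\frac{\dim\mathcal H}{r!\sqrt{\ka(\la)\ka(\mu)}}.
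\]
We say that an arc from row $a$ to row $b$ \emph{crosses} $q$ if $a\le q<b$.

\begin{lemma}\label{LCut}
For $0<q<n$ we have $H(\la,\mu)\le H(\la',\mu')H(\la'',\mu'')$. Equality holds if no arc of $\la$ crosses $q$.
\end{lemma}

\begin{proof}
Over $U'$ we have $V=V'\oplus V''$. Put $r'=|\la'|-|\mu'|$. By weights, only the $\binom r{r'}$ summands of $V^{\otimes r}$ with $r'$ factors $V'$ contribute to $\Hom_{U'}(M'(\mu)\otimes V^{\otimes r},L'(\la))$. Spaces of homomorphisms between outer tensor products multiply. So Lemma~\ref{LLevi}(ii) and \eqref{EBox} give
\[
\dim\Hom(M(\mu)\otimes V^{\otimes r},N(\la)^\tau)=r!\sqrt{\ka(\la)\ka(\mu)}\;H(\la',\mu')H(\la'',\mu'').
\]
The inequality follows because $L(\la)\subseteq N(\la)^\tau$.

If no arc crosses $q$, then $b_{\la'}b_{\la''}=b_\la$. By Lemma~\ref{LLevi}(i), Theorem~\ref{TChar} and \eqref{ETrunc}, the quotient $Z=N(\la)^\tau/L(\la)$ then has no composition factor with highest weight in $C$. On the other hand, $F_i^rM(\mu)$ has a Verma filtration with weights in $C$. Hence $\Hom(M(\mu)\otimes V^{\otimes r},Z)=\Hom(F_i^rM(\mu),Z)=0$, which gives equality.
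\end{proof}

\begin{proposition}\label{POne}
If $\mu$ is obtained from $\la$ by removing $r$ normal nodes of content $i$, then $H(\la,\mu)=c_i^r$.
\end{proposition}

\begin{proof}
The case $r=0$ is clear, so let $r>0$.

First let $n=1$. If $p\nmid\la_1$, every supermodule of weight $\la$ is a direct sum of copies of $\fu(\la)$. Hence $\dim\mathcal H=\dim(\fu(\mu)\otimes V^{\otimes r})=2^r\ka(\mu)$. This is $4$ if $i\ne0$ and $r=1$, it is $2$ if $i=0$ and $r=1$, and it is $8$ if $i=0$ and $r=2$. If $p\mid\la_1$, then $r=1$ and $\fu(\la)\otimes V^*\cong\fu(\mu)$, so $\dim\mathcal H=2$. In each case $H(\la,\mu)=c_i^r$. By Lemma~\ref{LCut}, it follows that $H(\la,\mu)\le c_i^r$ for all $n$.

We prove equality by induction on $n$. If some $q$ is crossed by no arc, then the normal nodes of $\la$ are normal for $\la'$ or $\la''$, and Lemma~\ref{LCut} applies. So let $n>1$, and suppose that every $q$ with $0<q<n$ is crossed by an arc.

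No arc passes over a free sign. Hence a normal node that is the first sign of its row lies in row $1$, and one that is the last sign of its row lies in row $n$. As $r>0$, this forces $i=0$, and $\la$ has at most two normal nodes of content $0$.

Suppose $r=1$. Then $\mathcal H\ne0$ by Theorem~\ref{TKS}. The odd involution of $V$ induces an odd automorphism of $\mathcal H$, so $\dim\mathcal H\ge2$. Since $\ka(\la)\ka(\mu)=2$, we get $H(\la,\mu)\ge\sqrt2$.

Suppose $r=2$. Then $\mu=\la^0$ and $\ka(\mu)=\ka(\la)=:\ka$. By \S\ref{SCompFac}, $E_0^2L(\la)$ is non-zero, and $L(\mu)$ is its only composition factor with highest weight in $C$. Some Verma supermodule maps non-trivially to $E_0^2L(\la)$, so \eqref{EVanish} gives $\mathcal H\ne0$. The superalgebra $\Y_2=\T_2\otimes\Cl_2\cong\Cl_3$ acts on $V^{\otimes2}$ by $U(n)$-endomorphisms, and hence it acts on $\mathcal H$. If $\ka=2$, the odd involutions of $M(\mu)$ and $L(\la)$ extend this to an action of $\Cl_5$. The irreducible supermodules over $\Cl_3$ and $\Cl_5$ have dimensions $4$ and $8$. Thus $\dim\mathcal H\ge4\ka$, that is, $H(\la,\mu)\ge2$.
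\end{proof}

\subsection{Primitive vectors: several contents}
We finish the proof of Theorem C(ii) by induction on the number of $j$ with $r_j>0$. If there is at most one, we use Proposition~\ref{POne}. Otherwise let $j$ be the largest, so that $j\ne0$. Put
\[
s=r_j,\qquad\theta'=\theta-s\alpha_j,\qquad X=E^{\theta'}L(\la),\qquad Y=F_j^sM(\mu).
\]
We have to find $\dim\Hom(Y,X)$.

Let $C'\subseteq C$ be the $\{j\}$-class of $\mu$, and let $\nu\in C'$ agree with $\la$ in the rows of colour $j$. Then $\ka(\nu)=\ka(\mu)$. By \S\ref{SCompFac}, $L(\nu)$ is the only composition factor of $X$ with highest weight in $C'$. By induction,
\[
\dim\Hom(M(\nu),X)=u\,\ka(\nu),\qquad\text{where }u=c_{\theta'}\sqrt{\ka(\la)/\ka(\nu)}.
\]
The weights $\nu$ and $\la$ have the same $j$-normal nodes, so Proposition~\ref{POne} gives $\dim\Hom(Y,L(\nu))=s!\,2^s\ka(\nu)$.

The supermodule $Y$ has a Verma filtration with weights in $C'$. By \eqref{EEF}, $M(\nu)$ occurs in it $s!\,2^s$ times, and the other factors have no non-zero maps to $X$. Hence $\dim\Hom(Y,X)\le s!\,2^su\,\ka(\nu)$.

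For the reverse inequality, note that the $U^0(n)$-socle of the space of primitive vectors of weight $\nu$ in $X$ is $\fu(\nu)^{\oplus u}$. It generates a subsupermodule $X_0\subseteq X$, and there is an exact sequence
\[
0\to Z\to X_0\to L(\nu)^{\oplus u}\to0
\]
in which every composition factor $L(\eta)$ of $Z$ has $\eta\prec\nu$. Such an $\eta$ is not in $C'$, so its $\{j\}$-class is strictly below $C'$. In particular, $\eta\not\succeq\zeta$ for all $\zeta\in C'$. Lemma~\ref{LExt} gives $\Ext^1(Y,Z)=0$. Therefore
\[
\dim\Hom(Y,X)\ge\dim\Hom(Y,X_0)\ge u\dim\Hom(Y,L(\nu))=s!\,2^su\,\ka(\nu).
\]
Since $s!\,2^su\,\ka(\nu)=c_\theta\sqrt{\ka(\la)\ka(\mu)}$, part (ii) is proved.

For (iii), twist by the automorphism $\sigma$ of $U(n)$ from \cite[\S1.3]{KS}. It exchanges $V$ and $V^*$, and it replaces the highest weight $\la$ of a Verma or irreducible supermodule with $(-\la_n,\dots,-\la_1)$. As $\cont(1-s)=\cont s$, it exchanges $E_i$ and $F_i$. On signatures it reverses the order and exchanges $+$ with $-$, and this operation preserves $g$. The proof of Theorem C is complete.

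\section{Main results on projective representations of symmetric groups}

\subsection{Representations of Sergeev superalgebras}
For $d\le N$, the Schur functor $\cF$ sends a polynomial $U(N)$-supermodule of degree $d$ to its $(1^d,0^{N-d})$-weight space, which is a $\Y_d$-supermodule. Let $V(\la)$ be the Weyl supermodule, that is, the universal finite dimensional quotient of $M(\la)$. We use the following facts from \cite{BK02} and \cite[\S8.1]{KS}. They do not depend on $N$, since the weight spaces supported on the first $d$ coordinates form the corresponding $U(d)$-supermodule.

\begin{itemize}
\item[(S1)] The functor $\cF$ is exact and $\cF V(\la)=S(\la)$. We have $\cF L(\la)=D(\la)$ if $\la$ is restricted, and $\cF L(\la)=0$ otherwise.
\item[(S2)] If $d<N$, then $\cF(X\otimes V)\cong\ind\cF X$. Let $L(\nu,0)_1$ be the sum of the weight spaces with last coordinate $1$ in the $U(N+1)$-supermodule $L(\nu,0)$. Then $\cF(L(\nu,0)_1)\cong\res\cF L(\nu)$.
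\item[(S3)] The functor $\cF$ is represented by the $\tau$-self-dual supermodule $V^{\otimes d}$. If the head of $X$ and the socle of $X'$ have only restricted constituents, then $\Hom(X,X')\cong\Hom(\cF X,\cF X')$.
\item[(S4)] The supermodule $D(\la)$ lies in the block of content $\ga(\la)$, where blocks are defined by the eigenvalues $i(i+1)$ of the squares of the Jucys--Murphy elements.
\end{itemize}

Let $\res_i$ and $\ind_i$ be the usual block components of restriction and induction \cite[\S19.1]{K}. By (S2) and (S4), $\cF F_i\cong\ind_i\cF$.

If $|i-j|>1$, then $\res_i\res_j\cong\res_j\res_i$, and hence also $\ind_i\ind_j\cong\ind_j\ind_i$. Indeed, the intertwiner $\Phi$ of \cite[\S14.8]{K} commutes with $\Y_{d-2}$ and exchanges the last two Jucys--Murphy elements. On the relevant generalized eigenspaces, $\Phi^2$ has the single eigenvalue
\[
-(i-j-1)(i-j+1)(i+j)(i+j+2),
\]
which is non-zero in $\mathbb F$.

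\begin{proof}[Proof of Theorem A]
Fix $N>n$. Let $J$ be the set of contents in the symmetric difference of $\la$ and $\mu$, and let $C\subset X(N)$ be the $J$-class that contains both. By (S4), we may assume that $\theta=\ga(\la)-\ga(\mu)$ lies in $Q_+$, since otherwise all four numbers vanish. Write $\theta=\sum_{j\in J}r_j\alpha_j$, and define $\res^\theta$ and $\ind^\theta$ in the same way as $E^\theta$ and $F^\theta$. The relevant block components of $\res D(\la)$ and $\ind D(\mu)$ are direct sums of $r!/\prod_jr_j!$ copies of $\res^\theta D(\la)$ and $\ind^\theta D(\mu)$. So it suffices to prove the formulas for these supermodules, with $c_\theta$ in place of $c$.

\emph{Induction multiplicities.} We have $\ind^\theta D(\mu)=\cF F^\theta L(\mu)$, so Theorem C(iii) and (S1) apply.

\emph{Homomorphisms.} By (S3), $V(\mu)$ is a quotient of a direct sum of copies of $V^{\otimes(n-r)}$, and $L(\mu)$ embeds in such a sum. Hence $V(\mu)\otimes V^{\otimes r}$ has restricted head and $L(\mu)\otimes V^{\otimes r}$ has restricted socle. Now (S2), (S3) and adjunction give
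\begin{align*}
\Hom(S(\mu),\res^\theta D(\la))&\cong\Hom(V(\mu),E^\theta L(\la))\cong\Hom(M(\mu),E^\theta L(\la)),\\
\Hom(S(\la),\ind^\theta D(\mu))&\cong\Hom(V(\la),F^\theta L(\mu))\cong\Hom(M(\la),F^\theta L(\mu)).
\end{align*}
Theorem C gives the dimensions. The extra normal node $(N,0)$ of the weight $\la$ plays no role here, because $\mu$ is a partition.

\emph{Restriction multiplicities.} For $p$-strict partitions $\nu$ of size at most $n$, define a linear operator $R$ on the span of the $\chi_\nu$ by $\sqrt{\ka(\nu)}\,R\chi_\nu=\rch L(\nu,0)_1$. By (S1) and (S2), it induces restriction on Grothendieck groups. By Lemmas~\ref{LLevi}(i) and~\ref{LLink}, we have expansions in powers of $t_{N+1}$:
\[
\chi_{(\nu,0)}=\chi_\nu+t_{N+1}\chi'_\nu+\cdots,\qquad
\Delta_{N+1}=\Delta_N\Bigl(1+2t_{N+1}\sum_{a\le N}t_a^{-1}+\cdots\Bigr).
\]
The series $\chi'_\nu$ involves only $m_\eta$ with $(\eta,1)\preceq(\nu,0)$, and such $\eta$ satisfy $\ga(\eta)=\ga(\nu)-\alpha_0$. So $R=\sum_iR_i$, where $R_i$ corresponds to $\res_i$ and
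\[
R_i\chi_\nu=c_ie_i\chi_\nu\quad(i\ne0),\qquad R_0\chi_\nu=c_0e_0\chi_\nu+\chi'_\nu .
\]
For $j\in J$, the series $R_j\chi_\nu$ is supported on classes at most the class of $\nu$. Thus terms $\chi_\nu$ from classes below $C$ never contribute to $C$, and it is enough to compute $\pi_CR_j\chi_\nu$ for $\nu\in C$.

If $0\notin J$, this is $c_je_jb_\nu$, and Proposition~\ref{PHook} finishes the proof.

Let $0\in J$. Since $\nu_N=0$, we have $b_\nu=y_Nb^\circ_\nu$, where $b^\circ_\nu$ is the polynomial of the signatures with the last minus of row $N$ deleted. In $(\nu,0)$ that minus is joined to the plus of row $N+1$. So Theorem~\ref{TChar} for $U(N+1)$ shows that the truncation of $\chi_{(\nu,0)}$ to its class is
\[
b^\circ_\nu\,(y_Nx_{N+1}-x_Ny_{N+1})\,y_{N+1}.
\]
The monomial $y_{N+1}^2$ stands for $\sqrt2\,t_{N+1}$, whence $\pi_C\chi'_\nu=-c_0x_Nb^\circ_\nu$. It follows that
\[
\pi_CR_0\chi_\nu=c_0\bigl(e_0(y_Nb^\circ_\nu)-x_Nb^\circ_\nu\bigr)=c_0\,y_N\,e_0b^\circ_\nu .
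\]
For $j\ne0$ we also have $\pi_CR_j\chi_\nu=c_j\,y_N\,e_jb^\circ_\nu$. Hence
\[
[\res^\theta D(\la):D(\mu)]=c_\theta\sqrt{\ka(\la)/\ka(\mu)}\,\langle e^{(\mathbf r)}b^\circ_\la:b^\circ_\mu\rangle .
\]
The free minuses of the shortened signatures of $\la$ are exactly the normal nodes of the partition $\la$. So Proposition~\ref{PHook}, applied to these signatures, gives the required formula.
\end{proof}

\subsection{Decomposition numbers}

\begin{proof}[Proof of Theorem B]
If $\mu$ had more than $l+1$ non-zero parts, then $p$-strictness would give $\mu_{l+1}\ge2$, so that $0,1\in J$. Hence $\xi,\mu\in X(N)$ for $N=l+1$, and they lie in one class $C$.

In characteristic zero, the irreducible polynomial supermodule of highest weight $\xi$ has character $2^{\lceil l/2\rceil}P_\xi$, where $P_\xi$ is Schur's $P$-function \cite{Se}. The Schur functor commutes with reduction modulo $p$. So $[\bar D_0(\xi):D(\mu)]$ is the coefficient of $\ch L(\mu)$ in $2^{\lceil l/2\rceil}P_\xi$, see \cite[Theorem 10.8]{BK02}. Irreducible polynomial characters are compatible with setting the last variable to $0$, so this coefficient may be computed in $N$ variables.

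The entries of $\xi\in X(N)$ are distinct. Hence, by \cite[III.2, III.8]{Mac},
\[
P_\xi(t_1,\dots,t_N)=\sum_{w\in S_N}w(t^\xi\Delta_N)=2^{-h(\xi)/2}\,\Delta_N\sum_{w\in S_N}\sgn(w)\,m_{w\xi}.
\]
As $\xi$ is decreasing, $w\xi\preceq\xi$ for all $w$. So the reduction modulo $p$ lies in $\cO_{\le C}$, and the result follows from \eqref{ETrunc} and Theorem~\ref{TChar}.
\end{proof}

\begin{remark}\label{RStraighten}
The polynomial $\Theta_\xi$ is a product of determinants, one for each group of rows whose entries lie in the same string. A single row gives its monomial. Two rows $a,a+1$ of non-zero colour give $[a,a+1]$. Two rows of colour $0$ give
\[
y_a[a,a+1]y_{a+1},\qquad x_a[a,a+1]x_{a+1},\qquad[a,a+1](y_ax_{a+1}+x_ay_{a+1}),
\]
according as their entries are congruent to $(1,0)$, $(0,-1)$ or $(1,-1)$. Three rows give $[a,a+1][a+1,a+2][a,a+2]$.

To expand $\Theta_\xi$ or $m_\la$ in the basis $\{b_\mu\}$, apply $y_ax_b=[a,b]+x_ay_b$ repeatedly to a minus and a plus that form a neighbouring pair $-+$ among the unbracketed signs of one colour. Here $[a,a]=0$. No cancellation occurs. For example, for $p=3$ and $J=\{0\}$ we get
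\[
\Theta_{(4,2,0)}=b_{(4,2,0)}+2b_{(3,3,0)}+2b_{(3,2,1)},
\]
and therefore $[\bar D_0(4,2):D(3,2,1)]=2$.
\end{remark}

\subsection{Projective representations of symmetric groups}\label{SFinal}
Let $D^\la$ and $S^\la$ be the irreducible and Specht supermodules over $\T_n$ defined in \cite[\S8.2]{KS}. Put $\ka'(\la)=\dim\End D^\la$. This is $1$ if $|\la|-h(\la)$ is even and $2$ otherwise.

\begin{corollary}
Theorem~{\rm A} holds for $\T_n$, $D^\la$ and $S^\la$, with $\ka'$ in place of $\ka$ and with $c=r!\,2^{(r-r_0)/2}$.
\end{corollary}

\begin{proof}
Let $U_n$ be the irreducible $\Cl_n$-supermodule, and put $u_n=\dim\End U_n$. Then $\dim U_n=2^{n/2}\sqrt{u_n}$. By the constructions in \cite[\S8.2]{KS}, $D^\la\boxtimes U_n$ and $S^\la\boxtimes U_n$ are direct sums of $\sqrt{\ka'(\la)u_n/\ka(\la)}$ copies of $D(\la)$ and $S(\la)$, respectively. By dimensions, the restriction of $U_n$ to $\Cl_{n-r}$ consists of $2^{r/2}\sqrt{u_n/u_{n-r}}$ copies of $U_{n-r}$. Similarly, the induction of $U_{n-r}$ to $\Cl_n$ consists of $2^{r/2}\sqrt{u_{n-r}/u_n}$ copies of $U_n$. Restriction, induction and $\Hom$ all commute with outer tensor products. Substituting into Theorem~A replaces $\ka$ with $\ka'$ and divides $c$ by $2^{r/2}$.
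\end{proof}

\end{document}
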